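\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Characteristic cycles in types $F_4$ and $E_6$]{Characteristic cycles on the nilpotent cones of types $F_4$ and $E_6$}
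\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all local Euler obstructions of nilpotent orbit closures in the simple Lie algebras of types $F_4$ and $E_6$, and hence the characteristic cycles of all equivariant perverse sheaves on their nilpotent cones. The main tool is a localization formula for the microlocal multiplicity along a distinguished orbit. It applies whenever the Slodowy slice carries a linear function of weight two with an isolated stratified critical point.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex reductive Lie algebra $\fg$ with nilpotent cone $\cN$. The stalks of the simple equivariant perverse sheaves on $\cN$ are given by Green functions, but much less is known about their characteristic cycles. By Kashiwara's index theorem, one passes from stalks to cycles by a single unitriangular matrix
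\[
a(\cO,\cO') = \text{the multiplicity of $T^*_\cO\fg$ in the characteristic cycle of $\C_{\cO'}$},
\]
whose inverse is the matrix of local Euler obstructions of orbit closures. The problem of finding this matrix was taken up by Evens and Mirkovi\'c~\cite{em}. Their method is to localize complex links with respect to a torus in the stabilizer, and it shows that in type $A$ the matrix is the identity. Finkelberg and Kubrak~\cite{fk} extended the method to other Poisson varieties. They also pointed out that the conclusion fails for Kleinian singularities of types $D$ and $E$, which occur along subregular orbits.

The obstacle is that the stabilizer of a distinguished nilpotent element contains no noncentral torus. As far as we know, the row of the matrix at a distinguished orbit of an exceptional Lie algebra has not been determined for any orbit below the subregular one. In this paper we compute the whole matrix in types $F_4$ and $E_6$ (Theorem~\ref{thm:main}); type $G_2$ is included for completeness. For instance, the Euler obstruction of $\cN$ itself is $2$ along $F_4(a_3)$ and $1$ along $E_6(a_3)$, and the conormal bundles of these orbits occur in the Springer sheaf with multiplicities $288$ and $120$.

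In place of the missing torus we use the contracting $\C^\times$-action on the Slodowy slice. A general covector is not homogeneous for this action. However, a covector of the lowest possible weight is nondegenerate as soon as its critical point is isolated. For such a covector, the multiplicities in the direct images from cotangent bundles of partial flag varieties are localized Euler classes, and they reduce to short integrals. This part of the argument is valid in every type. To prove that the critical point is isolated, we count the dimension of a variety of commuting pairs in a $\Z/3$-graded Lie algebra. We do not solve the problem in types $E_7$ and $E_8$.

Section~\ref{sect:prelim} fixes notation, and Section~\ref{sect:levi} reduces the problem to distinguished orbits. The localization formula is proved in Section~\ref{sect:loc}, and its hypothesis is verified in Section~\ref{sect:isol}. The multiplicities are computed in Section~\ref{sect:mult}. Section~\ref{sect:other} describes what remains open.

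\section{Preliminaries}
\label{sect:prelim}

\subsection{Functions and cycles}

Let $G$ be a connected group with Lie algebra $\fg$, and identify $\fg$ with $\fg^*$ by an invariant form $\langle\,,\rangle$. We write $\fg_s$ for the centralizer of $s$. For a nilpotent orbit $\cO$, let $\Lambda_\cO$ be the closure of its conormal bundle $\{(s,v) \mid s \in \cO,\ v \in \fg_s\}$, and let $\Eu_\cO$ be the local Euler obstruction of $\overline\cO$. Every invariant function $f: \cN \to \Z$ can be written uniquely as $f = \sum_\cO m_\cO(f)\,\Eu_\cO$.

If $f$ is the stalk Euler characteristic of a complex $\cF$, the index theorem says that $\CC(\cF) = \sum_\cO m_\cO(f)[\Lambda_\cO]$; see~\cite[Chapter~IX]{ks}. There are no signs, because all orbits have even dimension. Put $a(\cO,\cO') = m_\cO(1_{\cO'})$. Then
\begin{equation}\label{eqn:index}
m_\cO(f) = \sum_{\cO'} a(\cO,\cO')\, f(\cO').
\end{equation}
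We have $a(\cO,\cO) = 1$, and $a(\cO,\cO') = 0$ unless $\cO \subset \overline{\cO'}$. The inverse matrix has entries $\Eu_{\cO'}(\cO)$. Labels, closure relations and component groups of orbits are taken from~\cite[Chapter~13]{carter}.

\subsection{Slices}

Let $x \in \cO$, let $(x,h,x^-)$ be an $\mathfrak{sl}_2$-triple, and let $S = x + \fg_{x^-}$ be the Slodowy slice~\cite{slodowy}. It is transverse to all orbits, $S \cap \cO = \{x\}$, and the sets $S \cap \cO'$ form a Whitney stratification of $S \cap \cN$. Since $\fg = \fg_x \oplus [x^-,\fg]$, the linear functions on $S$ vanishing at $x$ are the functions
\[
\xi_y(s) = \langle y, s-x \rangle, \qquad y \in \fg_x.
\]

Call $y$ \emph{nondegenerate} if $(x,y) \notin \Lambda_{\cO'}$ for all $\cO' \ne \cO$. Equivalently, $(x,d\xi_y)$ is not a limit of covectors on $S$ conormal to a stratum other than $\{x\}$. Such elements form a dense open $G_x$-stable subset of $\fg_x$. For nondegenerate $y$, a ball $D_\epsilon$ about $x$, and $0 < |\delta| \ll \epsilon \ll 1$, we have the complex link formula (see~\cite[Theorem~2.1]{fk}):
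\begin{equation}\label{eqn:link}
m_\cO(f) = f(x) - \int_{S \cap D_\epsilon \cap \xi_y^{-1}(\delta)} f \, d\chi.
\end{equation}

\subsection{Distinguished elements}
\label{subsect:dist}

Suppose that $G$ is simple and adjoint and that $x$ is distinguished. Then $h/2$ is the derivative of a cocharacter $\lambda$, which defines a grading $\fg = \bigoplus_{j \in \Z} \fg(j)$ with $x \in \fg(1)$. We have $\fg_x = \bigoplus_{j \ge 1} \fg_x(j)$, and $[x,\fg(j)] = \fg(j+1)$ for $j \ge 0$.

Let $\C^\times$ act on $\fg$ by $t \cdot v = t\,\mathrm{Ad}(\lambda(t)^{-1})v$, that is, with weight $1-j$ on $\fg(j)$. This action contracts $S$ to $x$, and $\xi_y$ has weight $j+1$ for $y \in \fg_x(j)$. We write points of $S$ as $s = x + \sum_{j \ge 1} s_j$ with $s_j \in \fg_{x^-}(-j)$.

The slice has a Poisson bracket of weight $-1$ whose symplectic leaves are the components of its intersections with adjoint orbits~\cite[\S3]{gg}. As for any transverse Poisson structure in $\fg^*$, the function $\{\xi_y,\xi_z\} - \xi_{[y,z]}$ vanishes to second order at $x$.

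Choose a maximal torus and simple roots $\alpha_i$, numbered as in Bourbaki, for which $\lambda$ is dominant. Let $\Phi_j$ be the set of roots of degree $j$. Let $L_0$ be the Levi subgroup with Lie algebra $\fg(0)$, with Borel subgroup $B_0$ and Weyl group $W_0 \subset W$. For a root $\gamma$, we also write $\gamma$ for the first Chern class of the line bundle on $L_0/B_0$ associated with the character $-\gamma$. Thus the tangent bundle of $L_0/B_0$ has Chern roots $\gamma \in \Phi_0^+$.

\subsection{Richardson functions}

For a set $K$ of simple roots, let $P_K$, $\Phi_K$ and $W_K$ be the corresponding parabolic subgroup, root system and Weyl group. Let $\pi_K: T^*(G/P_K) \to \cN$ be the moment map, and put $r_K(s) = \chi(\pi_K^{-1}(s))$. Let $\cB_s$ be the Springer fiber, and normalize the action of $W$ on $H^*(\cB_s)$ so that $H^0$ is trivial. By~\cite{bm},
\begin{equation}\label{eqn:bm}
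r_K(s) = \dim \mathrm{Hom}_{W_K}(\mathrm{sgn}, H^*(\cB_s)).
\end{equation}

\section{Restriction to Levi subalgebras}
\label{sect:levi}

The two statements in this section are not new. The first is the argument of Evens and Mirkovi\'c~\cite{em}, and the second is noted in~\cite[\S1]{fk}. We include the short proofs.

\begin{prop}\label{prop:levi}
Let $x \in \cO$ be distinguished in a Levi subalgebra $\fl$, and let $\cO_L$ be its orbit in $\fl$. Then $m_\cO(f) = m_{\cO_L}(f|_{\cN \cap \fl})$ for every invariant function $f$.
\end{prop}
\begin{proof}
Choose the triple in $\fl$. A general element $z$ of the center of $\fl$ acts bijectively on $\fg_x/\fl_x$, so the map $G_x \times \fl_x \to \fg_x$ is submersive at $(1,z)$. Hence a general $y \in \fl_x$ is nondegenerate for both $\fg$ and $\fl$. The maximal compact subgroup of the connected center of $L$ preserves $S$, $\xi_y$, $f$ and a suitable ball. Its fixed locus in $S$ is the slice $S \cap \fl$ for $\fl$. Passing to the fixed points of a compact torus does not change Euler characteristics, so the claim follows from~\eqref{eqn:link}.
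\end{proof}

\begin{lem}\label{lem:subreg}
Let $\fg$ be simple, not of type $A$ or $B$, and not of type $C_2$. If $\cO$ is subregular and $\cO'$ is regular, then $a(\cO,\cO') = 1$.
\end{lem}
\begin{proof}
By~\cite{slodowy}, $S \cap \cN$ is a Kleinian singularity of type $D$ or $E$. It has an equation $z_1^2 + g(z_2,z_3) = 0$ with $g$ of multiplicity $3$, so its general plane section is an ordinary cusp. The complex link is the Milnor fiber of this cusp, which has Euler characteristic $-1$. Now apply~\eqref{eqn:link}.
\end{proof}

\section{A localization formula}
\label{sect:loc}

Throughout this section, $x \in \cO$ is distinguished, and the notation is that of Section~\ref{subsect:dist}.

\begin{defn}
An element $y \in \fg_x(1)$ is \emph{isolating} if $\xi_y$ has no critical point on $S \cap \cO'$ for any nilpotent orbit $\cO' \ne \cO$.
\end{defn}

Fix $K$, and let $w$ be a minimal length representative of a double coset in $W_0 \backslash W / W_K$. Put
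\begin{gather*}
I_w = \{\gamma > 0 \mid w^{-1}\gamma < 0\}, \qquad
M_w = \{\gamma \in w\Phi_K \mid \deg \gamma > 0\}, \qquad
U_w = \Phi_0^+ \smallsetminus w\Phi_K, \\
A_w = (I_w \cup M_w) \cap \Phi_1, \qquad
J_w = (I_w \cup M_w) \cap \Phi_2, \qquad
\rho_w = |I_w \cap \Phi_1| - |J_w|.
\end{gather*}
The set $I_w$ consists of $\ell(w)$ roots of positive degree, and it is disjoint from $M_w$. The roots of the nilradical of $w\fp_K$ are the elements of $U_w$, the elements of $-I_w$, and the roots of positive degree outside $I_w \cup M_w$. Let $Y_w$ be the $L_0$-orbit of $w\fp_K$ in $G/P_K$. It is a partial flag variety of dimension $|U_w|$. Finally, define power series
\begin{align*}
\varphi(t) &= \frac{(2-t)(1+t)}{1-t} = 2 + 3t + 2t^2 + 2t^3 + \cdots, \\
\sigma(t) &= \frac{-t(1+t)}{(1-t)(2+t)} = -\tfrac12 t + \cdots, \\
\tau(t) &= \frac{-t^2(3+t)}{(1-t)(2+t)^2} = -\tfrac34 t^2 - \tfrac14 t^3 + \cdots.
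\end{align*}

\begin{thm}\label{thm:loc}
Suppose that $\fg_x(1)$ contains an isolating element. Then $m_\cO(r_K) = \sum_w c_w$, where the rational numbers $c_w$, defined in~\eqref{eqn:bott}, have the following properties.
\begin{enumerate}
\item If $I_w \cup M_w \subset \Phi_1$, then\label{it:small}
\[
c_w = \int_{Y_w} \prod_{\gamma \in U_w} \varphi(\gamma) \prod_{\gamma \in M_w} \sigma(\gamma) \prod_{\gamma \in I_w} \tau(\gamma).
\]
\item Otherwise, $c_w = 0$ unless\label{it:large}
\[
J_w \ne \varnothing, \qquad \prod_{\gamma \in A_w} \gamma \ne 0, \qquad 0 \le \rho_w \le |U_w| - |A_w|.
\]
\item If $\rho_w = |U_w| - |A_w| = 1$, then $c_w$ is a rational multiple of\label{it:curve}
\[
\int_{Y_w} \Big(\sum_{\gamma \in J_w} \gamma - \sum_{\gamma \in I_w \cap \Phi_1} \gamma\Big) \prod_{\gamma \in A_w} \gamma.
\]
\end{enumerate}
\end{thm}

The following lemma uses the fact that $2$ is the lowest weight on $S$.

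\begin{lem}\label{lem:nondeg}
An isolating element is nondegenerate.
\end{lem}
\begin{proof}
Let $y \in \fg_x(1)$ be degenerate. Then there are an orbit $\cO' \ne \cO$, points $s^{(n)} \in S \cap \cO'$ tending to $x$, and elements $y^{(n)} \in \fg_x$ tending to $y$, such that $\xi_{y^{(n)}}$ is critical on $S \cap \cO'$ at $s^{(n)}$. Write $y^{(n)} = \sum_{j \ge 1} y^{(n)}_j$.

Choose real numbers $t_n \to \infty$ such that $t_n \cdot s^{(n)}$ lies on the unit sphere about $x$. By homogeneity, the linear function attached to $\sum_j t_n^{1-j} y_j^{(n)}$ is critical at $t_n \cdot s^{(n)}$. These elements still tend to $y$. After passing to a subsequence, $t_n \cdot s^{(n)}$ tends to a point $s \ne x$ of $S \cap \cN$. By Whitney's condition~(a), $\xi_y$ is critical at $s$ on the stratum through $s$. So $y$ is not isolating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $y$ be isolating. The variety $\tS = \pi_K^{-1}(S)$ is smooth of even dimension, and the action of $\C^\times$ lifts to it. There are three steps.

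{\it Step 1. The multiplicity is a localized Euler class.} Since $\pi_K$ is $G$-equivariant, the image of the differential of $\tS \to S$ contains the tangent space to the stratum. So the critical locus of $\xi_y \circ \pi_K$ lies in the compact set $\pi_K^{-1}(x)$. By Lemma~\ref{lem:nondeg}, $m_\cO(r_K)$ is the intersection number of the graph of $d\xi_y$ with the characteristic cycle of $\pi_{K*}\C_{\tS}$. Characteristic cycles are compatible with proper direct images~\cite[\S9.4]{ks}, so this equals the intersection number of the graph of $d(\xi_y \circ \pi_K)$ with the zero section of $T^*\tS$.

This differential is an invariant section of $T^*\tS \otimes \C_2$, where $\C_2$ is the character of weight~$2$. The Bott residue formula~\cite{eg} therefore gives
\begin{equation}\label{eqn:bott}
m_\cO(r_K) = \sum_w c_w, \qquad c_w = \int_{Z_w} \frac{e(T^*\tS \otimes \C_2)}{e(N_{Z_w})}.
\end{equation}
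Here $e$ is the equivariant Euler class, with equivariant parameter set equal to $1$, and $\bigsqcup_w Z_w$ is the fixed locus.

As in~\cite{dlp}, $Z_w$ is the set of parabolic subalgebras in $Y_w$ whose nilradical contains $x$. It is the zero locus of a section of a bundle with Chern roots $-\gamma$, $\gamma \in A_w$. The section is transverse because $[\fg(0),x] = \fg(1)$. Thus $Z_w$ is empty or of dimension $|U_w| - |A_w|$, and its class is $\prod_{A_w}(-\gamma)$.

{\it Step 2. The tangent bundle along $Z_w$.} Put $\ell_\gamma = \deg\gamma + \gamma$. For an equivariant class $\ell$, write $\{\ell\}$ for a sum of two line bundles with equivariant Chern classes $\ell$ and $1-\ell$. The tangent bundle of $T^*(G/P_K)$ is the sum of the $\{\ell_\gamma\}$ over the roots of the nilradical.

The normal bundle of $\tS$ is trivial with fiber $\fg/\fg_{x^-} \cong [x,\fg]$. This space has weight $j$ with multiplicity $\dim \fg(j)$ and weight $1-j$ with the same multiplicity, for each $j \ge 1$. Every $\fg(j)$ is an $L_0$-module, so it defines a trivial bundle on $Y_w$. Hence the normal bundle has class $\sum_{\deg\gamma > 0} \{\ell_\gamma\}$. Subtracting, we get in equivariant $K$-theory
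\begin{equation}\label{eqn:tangent}
T\tS|_{Z_w} = \sum_{\gamma \in U_w} \{\ell_\gamma\} - \sum_{\gamma \in M_w} \{\ell_\gamma\} + \sum_{\gamma \in I_w} \big(\{-\ell_\gamma\} - \{\ell_\gamma\}\big).
\end{equation}

{\it Step 3. Evaluation.} A Chern root $\ell$ of $T\tS$ contributes $2 - \ell$ to the numerator in~\eqref{eqn:bott}, and it contributes $\ell$ to the denominator if its weight is nonzero. Suppose that $I_w \cup M_w \subset \Phi_1$. Move the integral to $Y_w$ by multiplying by the class of $Z_w$. Then the three kinds of terms in~\eqref{eqn:tangent} contribute
\[
\frac{(2-\gamma)(1+\gamma)}{1-\gamma}, \qquad
\frac{(1+\gamma)(-\gamma)}{(1-\gamma)(2+\gamma)}, \qquad
\frac{(3+\gamma)\gamma}{(1+\gamma)(2+\gamma)} \cdot \sigma(\gamma),
\]
respectively. This proves~\eqref{it:small}.

In general, the integrand in~\eqref{eqn:bott} is the top Chern class of the dual of the weight~$2$ part of $T\tS|_{Z_w}$, multiplied by an invertible class whose constant term depends only on $w$. By~\eqref{eqn:tangent}, this dual bundle has rank $\rho_w$ and first Chern class $\sum_{J_w}\gamma - \sum_{I_w \cap \Phi_1}\gamma$. This gives~\eqref{it:curve}, and also the last two conditions in~\eqref{it:large}.

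Finally, suppose that $J_w = \varnothing$ and $Z_w \ne \varnothing$. The nilradical at a point of $Z_w$ contains $x$ and $\fg(2)$, so it contains $\fg(j)$ for all $j \ge 2$. Hence $I_w \cup M_w \subset \Phi_1$, which completes the proof of~\eqref{it:large}.
\end{proof}

\section{Existence of isolating elements}
\label{sect:isol}

\begin{prop}\label{prop:isol}
If $x$ lies in one of the orbits $F_4(a_2)$, $F_4(a_3)$, $E_6(a_3)$, then $\fg_x(1)$ contains an isolating element.
\end{prop}

The first lemma confines the critical points to the fixed locus of a finite subgroup of $\C^\times$.

\begin{lem}\label{lem:fixed}
Let $n \ge 3$. Suppose that a general $y \in \fg_x(1)$ satisfies $[y,\fg_x(j-1)] = \fg_x(j)$ for all $j \ge 2$ such that $n \nmid j+1$. Then for general $y$, every critical point $s$ of $\xi_y$ on a stratum of $S \cap \cN$ has $s_j = 0$ whenever $n \nmid j+1$. Moreover, $s_{n-1}$ is orthogonal to $[y,\fg_x(n-2)]$.
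\end{lem}
\begin{proof}
The strata are $\C^\times$-stable, so $\xi_y(s) = 0$. By Bertini's theorem, a general hyperplane $\xi_y = 0$ is transverse to every stratum outside the base locus $\{s_1 = 0\}$. Hence $s_1 = 0$.

Now let $j \ge 2$ and $z \in \fg_x(j-1)$. Since $s$ is critical on its symplectic leaf,
\[
0 = \{\xi_y,\xi_z\}(s) = \langle [y,z], s_j \rangle + q(s_1,\ldots,s_{j-1}),
\]
where $q$ is homogeneous of weight $j+1$. If $n \nmid j+1$, every monomial of $q$ involves a coordinate whose weight is not divisible by $n$. Then $q$ vanishes by induction, and so $s_j = 0$. For $j = n-1$, all the arguments of $q$ are zero, which gives the last assertion.
\end{proof}

To check the hypothesis, we use rectangular nilpotent pairs in the sense of~\cite{ginzburg,ep}. Let $x'$ and $x''$ be regular nilpotent elements in the two factors of one of the subalgebras below~\cite{dynkin}, and let $x = x' + x''$. Under the two commuting copies of $\mathfrak{sl}_2$, the algebra $\fg$ is a sum of tensor products of simple modules of dimensions $2a+1$ and $2b+1$.
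\[
\begin{array}{c|c|c|c}
\text{subalgebra} & \fg & \text{pairs $(a,b)$} & \text{orbit of $x$} \\ \hline
G_2 A_1 \subset F_4 & \scriptstyle (14,1)+(1,3)+(7,5) & \scriptstyle (1,0),(5,0),(0,1),(3,2) & F_4(a_2) \\
A_2 \tilde A_2 \subset F_4 & \scriptstyle (8,1)+(1,8)+(3,\bar 6)+(\bar 3,6) & \scriptstyle (1,0)^3,(2,0),(0,1),(0,2),(1,2)^2 & F_4(a_3) \\
G_2 A_2 \subset E_6 & \scriptstyle (14,1)+(1,8)+(7,8) & \scriptstyle (1,0),(5,0),(0,1),(0,2),(3,1),(3,2) & E_6(a_3)
\end{array}
\]
A summand $(a,b)$ contributes one vector to $\fg_x(j)$ for each $j$ with $|a-b| \le j \le a+b$. We never have $a = b$, so $x$ is distinguished, and $\dim \fg_x = 8, 12, 12$ identifies its orbit. The dimensions of $\fg_x(1), \fg_x(2), \ldots$ in the three cases are
\begin{equation}\label{eqn:dims}
(3,1,1,1,2), \qquad (6,4,2), \qquad (3,3,2,2,2).
\end{equation}

\begin{lem}\label{lem:rank}
The hypothesis of Lemma~\ref{lem:fixed} holds with $n = 6$ for $F_4(a_2)$, and with $n = 3$ for $F_4(a_3)$ and $E_6(a_3)$.
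\end{lem}
\begin{proof}
The condition is open in $y$, so we may take $y = x''$. On the part of $\fg_x$ lying in a summand $(a,b)$, the kernel of $\ad x''$ is the line in degree $a+b$. Its cokernel is therefore a line in degree $|a-b|$. By the table, $|a-b| \in \{1,5\}$ in the first case, and $|a-b| \in \{1,2,5\}$ in the other two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isol}]
First let $x \in F_4(a_2)$. For general $y$, a critical point has the form $x + s_5$, with $s_5$ in the line orthogonal to $[y,\fg_x(4)]$. At $y = x''$ this line is the lowest root space of $G_2$. For $s_5 \ne 0$ in that root space, $x' + s_5$ is a nonzero semisimple element~\cite{kostant} commuting with $x''$, so $x + s_5$ is not nilpotent. The line depends continuously on $y$ near $x''$, so the same is true for general $y$. Hence a general $y$ is isolating.

Now let $x$ lie in $F_4(a_3)$ or $E_6(a_3)$, and suppose that no element of $\fg_x(1)$ is isolating. For $i \in \Z/3$, put $\fk_i = \bigoplus_{j \equiv i} \fg(j)$. Let $H \subset G$ be the connected subgroup with Lie algebra $\fk_0$. By Lemmas~\ref{lem:fixed} and~\ref{lem:rank}, for general $y$ the function $\xi_y$ has a nilpotent critical point $s \ne x$ in $S \cap \fk_1$. We derive a contradiction in three steps.

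{\it Step 1. Critical points give commuting pairs.} By transversality, there is a unique $v \in \fg_s$ with $v - y \in [x^-,\fg]$. Uniqueness implies that $v \in \fk_1$. So $(s,v)$ lies in
\[
\Sigma = (S \cap \fk_1) \times \big(\fg_x(1) \oplus ([x^-,\fg] \cap \fk_1)\big).
\]
The component of $v$ of highest degree commutes with $x$. Since $\fg_x \cap [x^-,\fg] = 0$, that component is $y$. Hence $t \cdot (s,v) \to (x,y)$ as $t \to 0$.

The group $H$ has finitely many nilpotent orbits in $\fk_1$, and they are stable under scaling~\cite{vinberg}. So there is an irreducible $\C^\times$-stable family $D \subset \Sigma$ of such pairs which dominates $\fg_x(1)$, and in which $s$ stays in one $H$-orbit. We have $\dim D \ge \dim \fg_x(1) + 1$, and $(x,y) \in \overline D$ for general $y$.

{\it Step 2. A dimension inequality.} Consider the action map $H \times \Sigma \to \fk_1 \times \fk_1$. If a tangent vector at $(1,x,y)$ is killed by its differential, then its component $u \in \fk_0$ satisfies $[u,x] \in \fg_{x^-}$. So $u \in \fg_x \cap \fk_0 = \fg_x(3)$. Then $[u,y]$ lies both in $\fg_x(4)$ and in $\fg_x(1) \oplus [x^-,\fg]$, so it is zero. The kernel of the differential is thus isomorphic to the kernel of $\ad y$ on $\fg_x(3)$. By~\eqref{eqn:dims} and Lemma~\ref{lem:rank}, its dimension $\kappa$ is $2$ in type $F_4$ and $0$ in type $E_6$. It follows that
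\[
\dim (H \cdot D) \ge \dim H + \dim \fg_x(1) + 1 - \kappa.
\]

Put $k_i = \dim(\fg_s \cap \fk_i)$. The commuting pairs in $\fk_1 \times \fk_1$ with first entry in $H \cdot s$ form a variety of dimension $\dim H - k_0 + k_1$. Hence $k_1 - k_0 \ge 5$ in type $F_4$, and $k_1 - k_0 \ge 4$ in type $E_6$.

The maps $\ad s: \fk_0 \to \fk_1$ and $\ad s: \fk_2 \to \fk_0$ are transposes up to sign. So $k_2 - k_0 = \dim \fk_2 - \dim \fk_0$, which is $18 - 16$ in type $F_4$ and $27 - 24$ in type $E_6$. In both cases we obtain
\begin{equation}\label{eqn:ineq}
\dim \fg_s = k_0 + k_1 + k_2 \ge 3k_0 + 7.
\end{equation}

{\it Step 3. The inequality cannot hold.} The orbit of $s$ lies strictly above that of $x$. Those with $\dim \fg_s \ge 7$ are $F_4(a_2)$ and $E_6(a_1)$, where $\dim \fg_s = 8$, and $B_3$, $C_3$ and $D_5$, where $\dim \fg_s = 10$.

Let $\zeta$ be a primitive cube root of unity, and let $\theta = \lambda(\zeta)$. Choose a triple $(s,h_s,s^-)$ with $h_s \in \fk_0$ and $s^- \in \fk_2$~\cite{vinberg}. Let $\theta'$ be the element of the torus of this $SL_2$ that acts by $\zeta^{2d}$ in $h_s$-weight $d$. Then $\theta\theta'^{-1}$ centralizes the triple, and its cube is trivial.

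For the five orbits in question, the centralizer of the triple has at most two components. So $\theta\theta'^{-1}$ lies in a maximal torus $T_s$ of that centralizer. The element $s$ is distinguished in the Levi subalgebra $\fl = \fg^{T_s}$, and $\theta$ acts on $\fl$ as $\theta'$ does. Therefore $\fg_s \cap \fk_0$ contains $\Lie T_s$, as well as the part of $\fl_s$ of $h_s$-weight $6$.

The latter is nonzero in all five cases. For $B_3$, $C_3$ and $D_5$, the number $3$ is an exponent of $\fl$. For $F_4(a_2)$, see~\eqref{eqn:dims}. For $E_6(a_1)$, the weights of $h_s$ on $\fg_s$ are $2,4,6,8,10,10,14,16$. Thus $k_0 \ge 1$ when $\dim \fg_s = 8$. When $\dim \fg_s = 10$, we also have $\dim T_s = 1$, so $k_0 \ge 2$. Both cases contradict~\eqref{eqn:ineq}.
\end{proof}

\section{The multiplicities}
\label{sect:mult}

\begin{thm}\label{thm:main}
Let $\fg$ be of type $G_2$, $F_4$ or $E_6$, and let $\cO \ne \cO'$ be nilpotent orbits. Then $a(\cO,\cO')$ and $\Eu_{\cO'}(\cO)$ both vanish, except as listed below.
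\[
\begin{array}{c|cc|cc}
\fg & \cO & \cO' & a(\cO,\cO') & \Eu_{\cO'}(\cO) \\ \hline
G_2 & G_2(a_1) & G_2 & 1 & -1 \\ \hline
F_4 & C_3(a_1) & C_3 & 1 & -1 \\
 & F_4(a_1) & F_4 & 1 & -1 \\
 & F_4(a_2) & F_4(a_1) & 1 & -1 \\
 & F_4(a_2) & F_4 & 1 & 0 \\
 & F_4(a_3) & B_3 & 1 & -1 \\
 & F_4(a_3) & C_3 & 4 & -4 \\
 & F_4(a_3) & F_4(a_1) & 6 & -6 \\
 & F_4(a_3) & F_4 & 4 & 2 \\ \hline
E_6 & D_4(a_1) & D_4 & 1 & -1 \\
 & D_5(a_1) & D_5 & 1 & -1 \\
 & E_6(a_1) & E_6 & 1 & -1 \\
 & E_6(a_3) & D_5 & 1 & -1 \\
 & E_6(a_3) & E_6(a_1) & 2 & -2 \\
 & E_6(a_3) & E_6 & 1 & 1
\end{array}
\]
\end{thm}

We will apply Theorem~\ref{thm:loc} to the following data, writing $K$ as a set of indices.
\[
\begin{array}{c|c|c|c}
\cO & \text{simple roots of degree $0$} & L_0/B_0 & K \\ \hline
F_4(a_2) & \alpha_1,\alpha_3 & (\bP^1)^2 & \varnothing, \{1\} \\
F_4(a_3) & \alpha_1,\alpha_3,\alpha_4 & \bP^1 \times \mathrm{Fl}_3 & \varnothing, \{1\}, \{4\}, \{1,4\}, \{1,2\}, \{3,4\} \\
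E_6(a_3) & \alpha_2,\alpha_3,\alpha_5 & (\bP^1)^3 & \varnothing, \{2\}, \{2,3\}
\end{array}
\]
The other simple roots have degree $1$. Let $e_i$ be the point class of the factor $\bP^1$ attached to $\alpha_i$, so that $\alpha_i = 2e_i$ and $e_i^2 = 0$. Let $u$ and $v$ be the classes of the fundamental weights on $\mathrm{Fl}_3$, so that $u^2 + v^2 = uv$, $u^3 = v^3 = 0$ and $u^2v = uv^2 = \pt$. The remaining simple roots have the following classes:
\begin{align*}
F_4(a_2):&\quad \alpha_2 = -e_1 - 2e_3, \quad \alpha_4 = -e_3; \\
F_4(a_3):&\quad \alpha_2 = -e_1 - 2u, \quad \alpha_3 = 2u - v, \quad \alpha_4 = 2v - u; \\
E_6(a_3):&\quad \alpha_1 = -e_3, \quad \alpha_6 = -e_5, \quad \alpha_4 = -e_2 - e_3 - e_5.
\end{align*}
In type $F_4$, we write a root as its string of four coefficients.

\begin{lem}\label{lem:vanish}
In all these cases, $c_w = 0$ unless $I_w \cup M_w \subset \Phi_1$.
\end{lem}
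\begin{proof}
Suppose not, and write $I = I_w \cap \Phi_1$, $A = A_w$ and $J = J_w$. By Theorem~\ref{thm:loc}\eqref{it:large}, $J$ is nonempty, $\prod_A \gamma \ne 0$, and
\begin{equation}\label{eqn:bounds}
|I| \le |A| \le |\Phi_0^+|, \qquad |A| + |I| - |J| \le |U_w| \le |\Phi_0^+|.
\end{equation}

Both $w\fp_K$ and its nilradical are $B_0$-stable. So $I$, $A$ and $J$ are lower ideals for the order on $\Phi_1$ and $\Phi_2$ defined by $\Phi_0^+$. Suppose that $\gamma = \beta + \beta' \in J$ with $\beta,\beta' \in \Phi_1$. Since the nilradical is an ideal, either $I$ contains one of $\beta$ and $\beta'$, or $M_w$ contains both. The second alternative requires $K$ to be of type $A_2$. In particular, if $\gamma$ has $d$ such decompositions, then $|A| + |I| \ge 2d$.

{\it The orbit $F_4(a_3)$.} The poset $\Phi_2$ begins with $1220 < 1221 < 1222, 1231$, and its other elements lie above $1231$. We have
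\[
1231 = 1110 + 0121 = 0120 + 1111.
\]
A lower ideal meeting both of these pairs has at least five elements, so $1231 \notin J$ and $|J| \le 3$. The roots $1220$ and $1221$ have three and four decompositions, respectively. So $|A| + |I| \ge 6$, and $|A| + |I| \ge 8$ if $|J| \ge 2$. This contradicts~\eqref{eqn:bounds}.

{\it The orbit $F_4(a_2)$.} The root $1220$ has three decompositions, so it is not in $J$. The other elements of $\Phi_2$ have the form $\delta + (\alpha_3 + \alpha_4) = (\delta + \alpha_3) + \alpha_4$. Since the class $\alpha_4(\alpha_3+\alpha_4)$ is zero, $\alpha_3 + \alpha_4 \notin A$. So for each root in $J$, the set $I$ contains $\delta$, as well as $\alpha_4$ or $\delta + \alpha_3$.

By~\eqref{eqn:bounds}, we get $|I| = 2$ and $|J| \ge 2$. Then $I$ consists of two of the roots $\delta$, and it does not contain $\alpha_4$. Hence it is stable under adding $\alpha_3$, which is impossible.

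{\it The orbit $E_6(a_3)$.} The root $\alpha_2 + \alpha_3 + 2\alpha_4 + \alpha_5$ has four decompositions, so it is not in $J$. The other elements of $\Phi_2$ have the form $\delta + \alpha_1 + \alpha_3$ or $\delta + \alpha_5 + \alpha_6$, with $\delta \ge \alpha_4$ in $\Phi_1$. As before, $A$ contains neither $\alpha_1 + \alpha_3$ nor $\alpha_5 + \alpha_6$. So if $\delta + \alpha_1 + \alpha_3 \in J$, then $I$ contains $\delta$, as well as $\alpha_1$ or $\delta + \alpha_3$. The same holds for the mirror images of these roots under the diagram symmetry. Thus $\alpha_4 \in I$, and $|I|$ is $2$ or $3$.

Suppose that $|I| = 2$. Up to symmetry, $J = \{\alpha_1 + \alpha_3 + \alpha_4\}$, and $I$ is $\{\alpha_1,\alpha_4\}$ or $\{\alpha_4,\alpha_3+\alpha_4\}$. By~\eqref{eqn:bounds}, $A = I$ and $|U_w| = 3$. The integrand in Theorem~\ref{thm:loc}\eqref{it:curve} is $\alpha_3\alpha_1\alpha_4$, which is a multiple of $e_3^2$, or else $(e_2+e_5)^3$. Both are zero.

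Suppose that $|I| = 3$. Then~\eqref{eqn:bounds} forces $|J| \ge 3$. If $I$ contains both or neither of $\alpha_1$ and $\alpha_6$, only $\delta = \alpha_4$ can occur, so $|J| \le 2$. Otherwise, up to symmetry, $I = \{\alpha_1, \alpha_4, \alpha_4 + \alpha_i\}$. If $i = 3$, then $|J| \le 1$. If $i = 2$ or $5$, then $\prod_A \gamma = \pm e_3(e_2+e_5)(e_2-e_5) = 0$.
\end{proof}

\begin{lem}\label{lem:values}
With $K$ in the order listed above, the values of $m_\cO(r_K)$ are
\[
F_4(a_2):\ 24,\ 6; \qquad
F_4(a_3):\ 288,\ 114,\ 78,\ 27,\ 24,\ 6; \qquad
E_6(a_3):\ 120,\ 30,\ 6.
\]
\end{lem}
\begin{proof}
By Proposition~\ref{prop:isol} and Lemma~\ref{lem:vanish}, we need only add the integrals in Theorem~\ref{thm:loc}\eqref{it:small}. The integrand begins in degree $2\ell(w) + |M_w|$, so only terms with $2\ell(w) + |M_w| \le |U_w|$ contribute. Note that $\varphi(2e_i) = 2 + 6e_i$. Below, $s_i$ denotes a simple reflection.

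For $F_4(a_2)$, we have $\tau(\alpha_4) = 0$ and $\tau(\alpha_2) = -3\,\pt$. So $K = \varnothing$ gives $36 - 12$, and $K = \{1\}$ gives $6$.

For $E_6(a_3)$, put $\varepsilon = e_2 + e_3 + e_5$, so that $\varepsilon^3 = 6\,\pt$. We have $\tau(\alpha_1) = \tau(\alpha_6) = 0$, and
\begin{gather*}
\prod_i(2+6e_i) = 8 + 24\varepsilon + \cdots + 216\,\pt, \\
\tau(\alpha_4) = -\tfrac34\varepsilon^2 + \tfrac14\varepsilon^3, \qquad
\tau(\alpha_4)\sigma(\alpha_2+\alpha_4) = -\tfrac34\,\pt.
\end{gather*}
The terms $w = 1$ and $w = s_4$ give $216 - 96$ for $K = \varnothing$, and $36 - 6$ for $K = \{2\}$. For $K = \{2,3\}$, only $w = 1$ contributes, and it gives $6$.

For $F_4(a_3)$, write $e = e_1$. On $\mathrm{Fl}_3$ and on $\bP^2$, respectively, we have
\begin{align*}
\varphi(\alpha_3)\varphi(\alpha_3+\alpha_4)\varphi(\alpha_4) &= 8 + 24(u+v) + 108uv + 186u^2v, \\
\varphi(\alpha_3)\varphi(\alpha_3+\alpha_4) &= 4 + 18u + 39u^2.
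\end{align*}
The other factors that occur are
\begin{align*}
\tau(\alpha_2) &= -3eu - 3u^2 + 3eu^2, &
\tau(\alpha_2)\sigma(\alpha_1+\alpha_2) &= -\tfrac32 eu^2, \\
\tau(\alpha_2)\tau(\alpha_1+\alpha_2) &= 0, &
\tau(\alpha_2)\tau(\alpha_2+\alpha_3) &= \tfrac{27}{4}\,eu^2v, \\
\sigma(\alpha_2)\sigma(\alpha_1+\alpha_2) &= u^2.
\end{align*}
The nonzero values of $c_w$ are therefore as follows.
\[
\begin{array}{c|cccccc}
w & \varnothing & \{1\} & \{4\} & \{1,4\} & \{1,2\} & \{3,4\} \\ \hline
1 & 1116 & 186 & 234 & 39 & 24 & 6 \\
s_2 & -936 & -72 & -156 & -12 & & \\
s_2s_3 & 108 & & & & &
\end{array}
\]
Adding the columns gives the result.
\end{proof}

The last ingredient is the value of $r_K$ on the orbits involved. If $s$ is regular in a Levi subalgebra with Weyl group $W'$, then $H^*(\cB_s) \cong \mathrm{Ind}_{W'}^W \C$~\cite{lus:ind}. For the other orbits, the Green polynomials~\cite{shoji,bs} give the following $W$-modules $H^*(\cB_s)$:
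\begin{align*}
F_4(a_1):&\quad \phi_{1,0} + \phi_{4,1} + \phi^l_{2,4}, \\
F_4(a_2):&\quad \phi_{1,0} + \phi_{4,1} + \phi_{9,2} + \phi^s_{2,4}, \\
F_4(a_3):&\quad \phi_{1,0} + 3\phi_{4,1} + \phi_{9,2} + 4\phi^l_{8,3} + \phi^s_{8,3} + 3\phi^l_{2,4} \\
&\qquad + \phi_{12,4} + 3\phi^l_{9,6} + 2\,{\textstyle\bigwedge^2}\phi_{4,1} + 3\phi^l_{1,12}, \\
E_6(a_1):&\quad \phi_{1,0} + \phi_{6,1}, \\
E_6(a_3):&\quad \phi_{1,0} + 2\phi_{6,1} + \phi_{20,2} + \phi_{30,3} + \phi_{15,5}.
\end{align*}
The notation is that of~\cite{carter}, except that a superscript $l$ (resp.~$s$) selects the member of a pair on which a long (resp.~short) reflection has smaller trace than a reflection of the other length. By~\eqref{eqn:bm}, the values of $r_K$ are:
\[
\begin{array}{c|cccccc}
 & \varnothing & \{1\} & \{4\} & \{1,4\} & \{1,2\} & \{3,4\} \\ \hline
F_4 & 1 & 0 & 0 & 0 & 0 & 0 \\
F_4(a_1) & 7 & 2 & 1 & 0 & 0 & 0 \\
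F_4(a_2) & 16 & 4 & 5 & 1 & 0 & 0 \\
C_3 & 24 & 9 & 6 & 2 & 1 & 0 \\
B_3 & 24 & 6 & 9 & 2 & 0 & 1 \\
F_4(a_3) & 122 & 60 & 39 & 17 & 20 & 5
\end{array}
\]
\[
\begin{array}{c|ccc}
 & \varnothing & \{2\} & \{2,3\} \\ \hline
E_6 & 1 & 0 & 0 \\
E_6(a_1) & 7 & 1 & 0 \\
D_5 & 27 & 6 & 1 \\
E_6(a_3) & 78 & 22 & 5
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to find $a(\cO,\cO')$, since the last column is obtained by inverting the matrix. Let $x \in \cO$ be distinguished in $\fl$. If $x$ is regular in $\fl$, Proposition~\ref{prop:levi} shows that $m_\cO(f) = f(\cO)$.

The orbits $G_2(a_1)$, $C_3(a_1)$, $F_4(a_1)$, $D_4(a_1)$, $D_5(a_1)$ and $E_6(a_1)$ are subregular in the simple algebra $[\fl,\fl]$. Their rows follow from Proposition~\ref{prop:levi} and Lemma~\ref{lem:subreg}.

Only $F_4(a_2)$, $F_4(a_3)$ and $E_6(a_3)$ remain. For these, we substitute $f = r_K$ in~\eqref{eqn:index} and use Lemma~\ref{lem:values}. The tables above contain every orbit lying above one of the three, and the resulting linear systems are triangular.
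\begin{itemize}
\item For $F_4(a_2)$, the solution is given by $6 = 4 + 2$ and $24 = 16 + 7 + 1$.
\item For $E_6(a_3)$, it is given by $6 = 5 + 1$, $30 = 22 + 6 + 2 \cdot 1$ and $120 = 78 + 27 + 2 \cdot 7 + 1$.
\item For $F_4(a_3)$, the columns $\{3,4\}$ and $\{1,2\}$ give the coefficients $1$ for $B_3$ and $4$ for $C_3$. Then $27 = 17 + 2 + 4 \cdot 2$ gives $0$ for $F_4(a_2)$. Finally,
\[
114 = 60 + 6 + 4 \cdot 9 + 6 \cdot 2, \qquad 288 = 122 + 24 + 4 \cdot 24 + 6 \cdot 7 + 4
\]
give $6$ for $F_4(a_1)$ and $4$ for $F_4$.\qedhere
\end{itemize}
\end{proof}

\begin{rmk}
The system for $F_4(a_3)$ is overdetermined. The column $\{4\}$ was not used, and it reads $78 = 39 + 9 + 4 \cdot 6 + 6 \cdot 1$. The entries for adjacent orbits also agree with the singularities listed in~\cite{fjls}. For example, the closure of $C_3$ has four branches of Kleinian type $D_4$ along $F_4(a_3)$.
\end{rmk}

Formula~\eqref{eqn:index} now gives the characteristic cycle of any equivariant complex from its stalks. For simple perverse sheaves the answer has no cancellation.

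\begin{cor}
Let $\fg$ be of type $G_2$, $F_4$ or $E_6$, and let $\cF$ be a simple equivariant perverse sheaf on $\cN$ with complex coefficients. Write $d(\cO')$ for the total dimension of its stalk along $\cO'$. Then
\[
\CC(\cF) = \sum_{\cO} \Big(\sum_{\cO'} a(\cO,\cO')\, d(\cO')\Big) [\Lambda_\cO].
\]
The singular support of $\cF$ is irreducible if and only if $\cF$ has nonzero stalks on a single orbit, and that orbit does not occur as $\cO'$ in Theorem~\ref{thm:main}.
\end{cor}
\begin{proof}
The stalks of $\cF$ are concentrated in even degrees~\cite[Theorem~24.8]{lus:cs5}, so the formula is~\eqref{eqn:index}. The second assertion follows because every $a(\cO,\cO')$ is nonnegative.
\end{proof}

For example, in the characteristic cycle of the constant sheaf on $\cN$, the orbits $F_4(a_2)$, $F_4(a_3)$ and $E_6(a_3)$ have multiplicities $3$, $16$ and $5$. The six orbits treated by Lemma~\ref{lem:subreg} have multiplicity $2$, and all others have multiplicity $1$.

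\section{Other groups}
\label{sect:other}

Euler obstructions are multiplicative in products. So Proposition~\ref{prop:levi}, Lemma~\ref{lem:subreg} and Theorem~\ref{thm:main} also determine the row $a(\cO,-)$ in types $E_7$ and $E_8$ whenever each factor of the Bala--Carter label of $\cO$ is regular, subregular or $E_6(a_3)$. The labels not covered are $D_6(a_2)$, $D_7(a_2)$, four distinguished orbits of $E_7$, and nine distinguished orbits of $E_8$.

Theorem~\ref{thm:loc} applies to any of these for which an isolating element can be found, but such an element need not exist in general. For the subregular orbit of $D_n$ with $n \ge 5$, the surface $S \cap \cN$ is $z_1^2 + z_2^2z_3 + z_3^{n-1} = 0$. Its only coordinate of weight $2$ is $z_3$, which is critical along the $z_2$-axis. We expect the same phenomenon at some of the remaining orbits of $E_7$ and $E_8$. Treating those orbits would require a way to count the critical points of a covector that is not homogeneous.

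\end{document}
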